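# A short proof of the efficient Bernstein–von Mises theorem for semiparametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition matrix of a finite state hidden Markov model with unknown emission distributions. Moss and Rousseau showed that histogram models on slowly refined partitions give an efficient estimator of this matrix and an efficient Bernstein–von Mises theorem. We give a short proof of their theorem. One explicit statistic of three observations bounds the Fisher information from below, uniformly in the partition, and weak compactness then gives convergence of the efficient information. The emission densities need not be continuous or have bounded ratios. The algebraic identity behind the bound also yields a direct proof of their $L^1$ inversion inequality.

## 1. Introduction

In a hidden Markov model (HMM), an unobserved chain on $[R]=\{1,\dots,R\}$ moves according to a matrix $Q$, and a visit to state $r$ produces an observation with law $F_r$. If $Q$ is invertible and the $F_r$ are linearly independent, three consecutive observations identify the parameters with no further modelling of the emissions [8]. Estimators can then be obtained by diagonalising moment matrices [1, 3].

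For mixtures, Gassiat, Rousseau and Vernet [9] reached semiparametric efficiency by binning the data. The bin labels follow a correctly specified parametric model, and the loss of information vanishes as the bins shrink. Moss and Rousseau [13] carried this over to HMMs. Their main result, Theorem 3 of [13], states that the histogram maximum likelihood estimator (MLE) of $Q$ is efficient and that the posterior is asymptotically normal with the efficient variance, provided the partition is refined slowly. We know of no other proof.

The argument of [13] has two long parts. Invertibility of the information for each partition is deduced from risk bounds for tensor spectral estimators and the van Trees inequality. Convergence of the efficient information is obtained by comparing two families of projections, which requires a deconvolution argument because the spaces of nuisance scores are not nested.

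We replace both parts by one inequality, Lemma 2. It says that the information in a step function direction is at least a constant times the squared length of that direction, with a constant that does not depend on the partition. Its proof applies the Cramér–Rao inequality to a product of three functions of consecutive observations. Invertibility follows at once. The least favourable directions are also bounded, so they have a weak limit point, and this identifies the limiting information in a few lines.

No result of [13] is used. The only result on HMMs that we quote is the local expansion of a parametric likelihood from [2], which is also an input of [13].

Several ingredients are borrowed. The binning scheme and the final diagonal argument come from [9]. The series for the score and the forgetting argument are those of [2, 7], and martingale convergence is applied to this series in [13]. The factorisation (9) below is the basis of the spectral methods of [1, 3], and our statistic is an orthogonal moment in Neyman's sense derived from it. Douc [6] showed, in parametric HMMs, that invertibility of the information can be checked on a finite block of observations. Lemma 2 is a quantitative bound in that spirit.

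**Organisation of the paper.** Section 2 sets up the model. Section 3 states the results on $Q$, the main one being Theorem 1, and Section 4 states the inversion inequality. The proofs are in Section 5, except for the classical likelihood argument for a fixed partition, which is in Section S1.

## 2. Semiparametric HMMs and their histogram approximations

### 2.1. Model and notation

Let $R\ge2$ be known, and let $(X_t,Y_t)_{t\in\mathbb Z}$ be a stationary HMM with observations in $[0,1]$. We observe $Y_{1:n}$. The true parameter is $(Q^*,\mathbf F^*)$, with law $\mathbb P_*$ and expectation $\mathbb E_*$.

We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P_*)$ and $|\cdot|$ for the Euclidean norm of all the entries of an array. For a signed measure $\nu$, put $\nu\psi=\int\psi\,d\nu$ and $\|\nu\|_1=\sup_{|\psi|\le1}|\nu\psi|$. Derivatives, densities and covariance matrices refer to free coordinates, so the last entry of each probability vector is dropped.

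**Assumption 1.**

(i) $Q^*$ is invertible and $q:=\min_{r,s}Q^*_{rs}>0$.

(ii) The $F_r^*$ are linearly independent and have almost everywhere positive Lebesgue densities $f_r^*$.

### 2.2. Histogram models

**Assumption 2.** The $\mathcal I_M$ are nested finite partitions of $[0,1]$ into intervals of positive length, and the largest length tends to $0$ as $M\to\infty$.

The partitions then generate the Borel $\sigma$-field. Consequently the subspaces
$$\Big\{c\in\mathbb R^R:\ \sum_rc_rF_r^*(I)=0\text{ for all }I\in\mathcal I_M\Big\}$$
decrease to $\{0\}$, and so equal $\{0\}$ from some index $M_0$ onwards.

Let $Y_t^M$ be the label of the bin containing $Y_t$, and put $Y_t^\infty=Y_t$. For finite $M$, the labels form an HMM with parameter $\theta=(Q,\omega)$, where $\omega_{Ir}=F_r(I)$. The parameter set $\Theta_M$ is a product of simplices, and the true value $\theta_M^*$ is interior.

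Let $L_n(\theta)$ be the likelihood of $Y_{1:n}^M$, and let $\ell_n=\log L_n$. If $Q$ has several invariant laws, we use the one giving the largest likelihood. Up to a factor free of $\theta$, $L_n$ is also the likelihood of $Y_{1:n}$ under the histogram densities $\sum_I\omega_{Ir}\mathbf 1_I/|I|$. We write $\hat Q_{n,M}$ for the $Q$-component of its maximiser.

**Assumption 3.** For each $M$, a prior $\Pi_M$ on $\Theta_M$ is given, whose density is continuous and positive on the interior.

As in [9, 13], statements hold up to label swapping. Precisely, the MLE and every posterior draw are replaced by a relabelling closest to $\theta_M^*$.

## 3. Estimation of $Q$: asymptotic normality and efficiency

Assumptions 1–3 are in force throughout this section.

### 3.1. A fixed partition

Let $J_M=\lim_n n^{-1}\operatorname{Var}_*\nabla\ell_n(\theta_M^*)$ be the Fisher information of the labels. The efficient information for $Q$ is defined by
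$$a^T\tilde J_Ma=\min_b\,(a,b)^TJ_M(a,b).$$
When $J_M$ is invertible, $\tilde J_M^{-1}$ is the $Q$-block of $J_M^{-1}$. Let $d_{BL}$ denote the bounded Lipschitz distance between laws.

**Proposition 1.** *Fix a finite $M\ge M_0$. Then $J_M$ is invertible, and for every $K>0$, as $n\to\infty$,*
$$\sup_{|\theta-\theta_M^*|\le K/\sqrt n}d_{BL}\Big(\mathcal L_\theta\big(\sqrt n(\hat Q_{n,M}-Q)\big),\ \mathcal N(0,\tilde J_M^{-1})\Big)\to0,\tag{1}$$
$$\mathbb E_*\big\|\Pi_M\big(\sqrt n(Q-\hat Q_{n,M})\in\cdot\mid Y_{1:n}\big)-\mathcal N(0,\tilde J_M^{-1})\big\|_{TV}\to0.\tag{2}$$

### 3.2. Scores in the full model

Put $\mu=\sum_rF_r^*$ and $w_r=dF_r^*/d\mu$, so that $w_r>0$ almost everywhere and $\sum_rw_r=1$. Let $\mathcal H$ be the Hilbert space of pairs $v=(a,u)$, where $a$ is an $R\times R$ matrix with zero row sums and $u=(u_r)_{r\le R}$ satisfies $u_r\in L^2(\mu)$ and $\mu u_r=0$. Its norm is
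$$\|v\|^2=|a|^2+\sum_r\|u_r\|_\mu^2,\qquad \|u_r\|_\mu^2=\mu(u_r^2).$$

With $h_r=u_r/w_r$, the pair $v$ is the velocity at $\eta=0$ of the path
$$\eta\longmapsto\big(Q^*+\eta a,\ (f_r^*(1+\eta h_r))_{r\le R}\big).\tag{3}$$
We call $v$ *bounded* if the $h_r$ are bounded. These are the paths considered in [13]. Bounded directions are dense in $\mathcal H$: if $u_r^k=u_r\mathbf 1_{|h_r|\le k}$, then $u_r^k-(\mu u_r^k)w_r\to u_r$ in $L^2(\mu)$.

Define the complete data score
$$\phi_t=\frac{a_{X_{t-1}X_t}}{Q^*_{X_{t-1}X_t}}+h_{X_t}(Y_t).$$
It is integrable, and it has mean zero given $(X_s,Y_s)_{s<t}$. For $M\le\infty$, the observed score and its information are
$$\Delta_M(v)=\sum_{j\ge0}\Big(\mathbb E_*[\phi_{-j}\mid Y^M_{-\infty:0}]-\mathbb E_*[\phi_{-j}\mid Y^M_{-\infty:-1}]\Big),\qquad \mathcal J_M(v)=\|\Delta_M(v)\|_2^2.\tag{4}$$
Lemma 1 shows that $\Delta_M:\mathcal H\to L^2(\mathbb P_*)$ is a bounded linear map.

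The efficient score $a^T\tilde S_M$ is the residual of $\Delta_M(a,0)$ after projection on the closure of $\{\Delta_M(0,u)\}$. The semiparametric efficient information $\tilde J$ is the covariance matrix of $\tilde S_\infty$, that is,
$$a^T\tilde Ja=\inf_u\mathcal J_\infty(a,u).$$
By density, nothing changes if only bounded directions are used. Thus $\tilde J$ is the matrix defined in [13, Section 3.2.1].

An estimator is *regular* if, centred at $Q^*+a/\sqrt n$ and multiplied by $\sqrt n$, it has the same limit law along all bounded paths (3) with $\eta=n^{-1/2}$. It is *efficient* if moreover this law is $\mathcal N(0,\tilde J^{-1})$.

### 3.3. Refining the partition

**Proposition 2.** *As $M\to\infty$, $\tilde J_M$ increases to $\tilde J$, which is invertible, and $\tilde S_M\to\tilde S_\infty$ in $L^2(\mathbb P_*)$.*

**Theorem 1.** *Under Assumptions 1–3 there is a sequence $\bar M_n\to\infty$ with the following property. Let $M_n\to\infty$ with $M_n\le\bar M_n$, and put $\hat Q_n=\hat Q_{n,M_n}$.*

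*(i) Under any sequence of parameters $(Q_n,\mathbf F_n)$ with $|Q_n-Q^*|+\sum_r\|F_{n,r}-F_r^*\|_1=O(n^{-1/2})$,*
$$\sqrt n(\hat Q_n-Q_n)\Rightarrow\mathcal N(0,\tilde J^{-1}).$$
*In particular, $\hat Q_n$ is regular and efficient in the semiparametric model.*

*(ii) The posterior satisfies*
$$\big\|\Pi_{M_n}\big(\sqrt n(Q-\hat Q_n)\in\cdot\mid Y_{1:n}\big)-\mathcal N(0,\tilde J^{-1})\big\|_{TV}=o_{\mathbb P_*}(1).$$

**Remark 1.** This contains Theorem 3 of [13], where the $f_r^*$ are also assumed continuous with bounded ratios $f_r^*/f_s^*$. The ratio condition fails for the emissions $\mathcal N(-1,1)$ and $\mathcal N(1,1)$ simulated in [13]. Once mapped to $[0,1]$, that example is covered by Theorem 1.

## 4. Recovering the parameters from three observations

The proof of Proposition 1 uses identifiability, which we establish in a quantitative form. Write $\mathbb P^{(3)}$ for the law of $Y_{1:3}$.

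**Theorem 2.** *Let $Q^*$ satisfy Assumption 1(i), and let $F_1^*,\dots,F_R^*$ be linearly independent laws on any measurable space. There is a constant $C$ such that every stationary HMM with $R$ states and law $\mathbb P$ satisfies, after a relabelling,*
$$|Q-Q^*|+\sum_r\|F_r-F_r^*\|_1\le C\,\|\mathbb P^{(3)}-\mathbb P_*^{(3)}\|_1.$$

**Remark 2.** The case $Q=Q^*$ gives Theorem 4 of [13], which is proved there by contradiction. For inequalities in $L^2$ see [4, 10], and for Gaussian emissions see [14].

## 5. Proofs of the main results

In Sections 5.1–5.4, $C$ denotes constants that depend only on $Q^*$, $\mathbf F^*$ and $\mathcal I_{M_0}$. In particular, they do not depend on $M$.

### 5.1. Information increases along the partitions

Put $U_{n,M}(v)=\mathbb E_*[\sum_{t=1}^n\phi_t\mid Y_{1:n}^M]$.

**Lemma 1.** *Let $v\in\mathcal H$. For every $M\le\infty$, the series (4) converges in $L^2$, $\mathcal J_M(v)\le C\|v\|^2$, and*
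$$\mathcal J_M(v)=\lim_n n^{-1}\|U_{n,M}(v)\|_2^2.\tag{5}$$
*As $M\to\infty$, $\Delta_M(v)\to\Delta_\infty(v)$ in $L^2$ and $\mathcal J_M(v)$ increases to $\mathcal J_\infty(v)$.*

*Proof.* Given all the observations and all the states other than $X_t$, the probability that $X_t=r$ is proportional to $Q^*_{X_{t-1}r}w_r(Y_t)Q^*_{rX_{t+1}}$. It is therefore at most $q^{-2}w_r(Y_t)$, and the corresponding conditional mean of $\phi_t$ is bounded by $|a|/q+q^{-2}\sum_r|u_r(Y_t)|$. The law of $Y_t$ is at most $\mu$, so
$$\|\mathbb E_*[\phi_t\mid\mathcal G]\|_2\le C\|v\|\qquad\text{whenever }\mathcal G\subset\sigma\big((Y_s)_{s\in\mathbb Z},(X_s)_{s\ne t}\big).\tag{6}$$

For $k\le\infty$ and finite $0\le j\le k$, let
$$d_j^{M,k}=\mathbb E_*[\phi_{-j}\mid Y^M_{-k:0}]-\mathbb E_*[\phi_{-j}\mid Y^M_{-k:-1}].$$
We claim that
$$\|d_j^{M,k}\|_2\le C(1-q)^j\|v\|.\tag{7}$$
For $j=0$ this follows from (6). For $j\ge1$, put $e_s=\mathbb E_*[\phi_{-j}\mid X_{1-j}=s,Y^M_{-k:-j}]$. By the Markov property, the two terms of $d_j^{M,k}$ are the averages of $e_s$ under the two conditional laws of $X_{1-j}$.

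Under either conditioning, $X_0,X_{-1},\dots,X_{1-j}$ is a Markov chain with the same transition probabilities. With $\nu_t$ the law of $X_t$ given $Y^M_{-k:t}$, the step from $X_{t+1}=s$ to $X_t=r$ has probability
$$\frac{\nu_t(r)Q^*_{rs}}{\sum_{r'}\nu_t(r')Q^*_{r's}}\ge q\,\nu_t(r).$$
Each step thus contracts total variation by a factor $1-q$, and $|d_j^{M,k}|\le2(1-q)^{j-1}\max_s|e_s|$. Since $\mathbb P_*(X_{1-j}=s\mid Y^M_{-k:-j})\ge q$, (6) gives
$$\mathbb E_*\max_se_s^2\le q^{-1}\,\mathbb E_*e_{X_{1-j}}^2\le C\|v\|^2.$$
This proves (7), and with it the convergence of the series and the bound on $\mathcal J_M$.

By martingale convergence, $d_j^{M,k}\to d_j^{M,\infty}$ in $L^2$ as $k\to\infty$, and $d_j^{M,\infty}\to d_j^{\infty,\infty}$ in $L^2$ as $M\to\infty$. By (7), both limits may be summed over $j$. The second gives $\Delta_M(v)\to\Delta_\infty(v)$.

The sequence $(U_{n,M})_n$ is a martingale, and $U_{k+1,M}-U_{k,M}$ is a time shift of $\sum_{j\le k}d_j^{M,k}$. By the first limit, the second moments of these orthogonal increments tend to $\mathcal J_M(v)$, which gives (5). Finally, for $M\le M'$, $U_{n,M}$ is a conditional expectation of $U_{n,M'}$. Hence (5) gives $\mathcal J_M\le\mathcal J_{M'}$. $\square$

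For finite $M$, the direction $v$ moves the binned parameter with velocity
$$\dot\theta_M(v)=\Big(a,\ \big(\textstyle\int_Iu_r\,d\mu\big)_{I,r}\Big).$$
Let $\mathcal H_M\subset\mathcal H$ consist of the directions whose $u_r$ are constant on each bin of $\mathcal I_M$. Then $\dot\theta_M$ maps $\mathcal H_M$ bijectively onto the tangent space of $\Theta_M$.

The observed score is the conditional mean of the complete data score (Fisher's identity). So $\dot\theta_M(v)^T\nabla\ell_n(\theta_M^*)$ equals $U_{n,M}(v)$ plus a term from the law of $X_0$, which is bounded uniformly in $n$. By (5),
$$\mathcal J_M(v)=\dot\theta_M(v)^TJ_M\,\dot\theta_M(v),\qquad a^T\tilde J_Ma=\min_u\mathcal J_M(a,u),\tag{8}$$
and the minimum is attained in $\mathcal H_M$.

### 5.2. A lower bound that is uniform in the partition

Linear independence provides bounded functions $\varphi_1,\dots,\varphi_R$ with $F_s^*\varphi_r=\delta_{rs}$. In the histogram setting we take them constant on the bins of $\mathcal I_{M_0}$.

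For a stationary HMM, let $\Gamma_{rs}=\mathbb P(X_1=r,X_2=s)$. The true matrix $\Gamma^*$ is invertible, being $Q^*$ with its rows multiplied by positive numbers. Define
$$\alpha_r=\sum_x(\Gamma^{*-1})_{rx}\varphi_x,\qquad\beta_s=\sum_x(Q^{*-1})_{xs}\varphi_x.$$
The observations $Y_1,Y_2,Y_3$ are independent given $X_2$. Hence, in any stationary HMM, the matrix $N(\psi)$ with entries $\mathbb E[\alpha_r(Y_1)\psi(Y_2)\beta_s(Y_3)]$ factorises as
$$N(\psi)=A\,\operatorname{diag}(F_1\psi,\dots,F_R\psi)\,B,\tag{9}$$
where
$$A_{rx}=\sum_{x'}(F_{x'}\alpha_r)\Gamma_{x'x},\qquad B_{xs}=\sum_{x'}Q_{xx'}F_{x'}\beta_s.$$
By the choice of $\alpha$ and $\beta$, both $A$ and $B$ equal the identity at the true parameter.

**Lemma 2.** *For every finite $M\ge M_0$ and every $v\in\mathcal H_M$, we have $\|v\|^2\le C\mathcal J_M(v)$.*

*Proof.* Let a dot denote the derivative at $\eta=0$ along $\theta_M^*+\eta\dot\theta_M(v)$. Let $g=g(Y_{1:3}^M)$ be a fixed statistic with mean $m(\theta)$, and put $T_n=\sum_{t=1}^{n-2}g(Y^M_{t:t+2})$.

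Two terms of $T_n$ at lag $j\ge3$ have the same covariance as their conditional means given the last hidden state of the earlier block and the first hidden state of the later block, respectively. This covariance is at most $C(1-q)^j\|g\|_2^2$ in absolute value, so $\operatorname{Var}_*T_n\le Cn\|g\|_2^2$. Now $(n-2)\dot m=\operatorname{Cov}_*(T_n,\dot\ell_n)$. Applying Cauchy–Schwarz and letting $n\to\infty$ gives the Cramér–Rao inequality
$$|\dot m|\le C\|g\|_2\,\mathcal J_M(v)^{1/2}.\tag{10}$$

Fix $r$, put $\psi=u_r-F_r^*u_r$, and take $g=\alpha_r(Y_1)\psi(Y_2)\beta_r(Y_3)$. This is a function of the bin labels, and $\|g\|_2\le C\|u_r\|_\mu$. By (9),
$$m=\sum_xA_{rx}\,(F_x\psi)\,B_{xr}.$$
For $x\ne r$, both $A_{rx}$ and $B_{xr}$ vanish at $\eta=0$, so the term has derivative zero. For $x=r$, we have $A_{rr}=B_{rr}=1$ and $F_r\psi=0$ at $\eta=0$. Therefore
$$\dot m=\dot F_r\psi=\int\psi\,u_r\,d\mu=\|u_r\|_\mu^2,$$
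and (10) yields $\|u_r\|_\mu\le C\mathcal J_M(v)^{1/2}$.

Next take $g=\varphi_r(Y_1)\varphi_s(Y_2)$, whose mean is
$$m=\sum_{x,x'}\Gamma_{xx'}(F_x\varphi_r)(F_{x'}\varphi_s).\tag{11}$$
Here $|\dot m-\dot\Gamma_{rs}|\le C\sum_x\|u_x\|_\mu$. By (10) and the bound just proved, $|\dot\Gamma|\le C\mathcal J_M(v)^{1/2}$. Since $Q_{rs}=\Gamma_{rs}/\sum_x\Gamma_{rx}$, we also have $|a|\le C|\dot\Gamma|$. $\square$

By (8) and Lemma 2, $J_M$ and $\tilde J_M$ are positive definite for $M\ge M_0$.

### 5.3. Proof of Proposition 2

Fix $a$. By Lemma 1 and (8), $a^T\tilde J_Ma$ increases to a limit $\lambda\le a^T\tilde Ja$. In particular, $\tilde J$ is positive definite.

Let $v_M=(a,u^M)\in\mathcal H_M$ attain the minimum in (8). Lemma 2 gives $\|v_M\|^2\le C\lambda$, so a subsequence converges weakly in $\mathcal H$ to some $v=(a,u)$. For a fixed finite $K$, the form $\mathcal J_K$ depends only on the finitely many continuous linear functionals $\dot\theta_K$. Along the subsequence, therefore,
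$$\mathcal J_K(v)=\lim_M\mathcal J_K(v_M)\le\lim_M\mathcal J_M(v_M)=\lambda.$$
Letting $K\to\infty$ gives $a^T\tilde Ja\le\mathcal J_\infty(v)\le\lambda$. Thus $\tilde J_M\to\tilde J$.

The convergence of the scores is not needed for Theorem 1, but follows at once. Both $v_M$ and $v$ are minimisers, so $a^T\tilde S_M=\Delta_M(v_M)$ and $a^T\tilde S_\infty=\Delta_\infty(v)$. By Pythagoras,
$$\|\Delta_M(v)-\Delta_M(v_M)\|_2^2=\mathcal J_M(v)-\mathcal J_M(v_M)\to0,$$
while $\Delta_M(v)\to\Delta_\infty(v)$ by Lemma 1. $\square$

### 5.4. Proof of Theorem 1

Let $\epsilon_n(M)$ be the sum of the left sides of (1) and (2), with $K=M$. By Proposition 1, $\epsilon_n(M)\to0$ for each $M\ge M_0$. Let $\bar M_n$ be the largest $m\in[M_0,n]$ such that
$$\max_{M_0\le M\le m}\epsilon_n(M)\le1/m,$$
with $\bar M_n=M_0$ if there is none. Then $\bar M_n\to\infty$, and $\epsilon_n(M_n)\to0$ for every sequence $M_n$ as in the statement. By Proposition 2, $\mathcal N(0,\tilde J_{M_n}^{-1})\to\mathcal N(0,\tilde J^{-1})$ in total variation. This proves (ii).

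For (i), the law of $\hat Q_n$ depends on $(Q_n,\mathbf F_n)$ only through the binned parameter. Binning does not increase $L^1$ distances, so that parameter lies within $M_n/\sqrt n$ of $\theta^*_{M_n}$ for large $n$. Hence $\epsilon_n(M_n)\to0$ gives the stated limit. The bounded paths (3) with $\eta=n^{-1/2}$ are among the sequences allowed, so $\hat Q_n$ is regular and efficient. $\square$

**Remark 3.** For completeness, we recall why $\mathcal N(0,\tilde J^{-1})$ is optimal. Apply Theorem S1 below to a bounded path (3), and use Fisher's identity and (5) with $M=\infty$. The log-likelihood ratio at $\eta=n^{-1/2}$ is then
$$n^{-1/2}U_{n,\infty}(v)-\tfrac12\mathcal J_\infty(v)+o_{\mathbb P_*}(1),$$
where the first term is linear in $v$ and converges in law to $\mathcal N(0,\mathcal J_\infty(v))$. The convolution theorem [12] says that, in this situation, the limit law of any regular estimator is the convolution of some law with a centred Gaussian. The variance of that Gaussian in direction $b$ is $\sup_{v\ne0}(b^Ta)^2/\mathcal J_\infty(v)=b^T\tilde J^{-1}b$.

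### 5.5. Proof of Theorem 2

Put $\epsilon=\|\mathbb P^{(3)}-\mathbb P_*^{(3)}\|_1$. The left side of the inequality is bounded, so we may assume that $\epsilon$ is small. For bounded $\psi$, the matrix $N(\psi)$ is within $C\epsilon\|\psi\|_\infty$ of $\operatorname{diag}(F_r^*\psi)$. In particular, $N(1)=AB$ is within $C\epsilon$ of the identity and is invertible. By (9),
$$N(1)^{-1}N(\psi)=B^{-1}\operatorname{diag}(F_r\psi)\,B.$$
This matrix has eigenvalues $F_1\psi,\dots,F_R\psi$, and it is within $C\epsilon\|\psi\|_\infty$ of $\operatorname{diag}(F_r^*\psi)$.

Take $\psi=\psi_0+\chi$, where $\psi_0=\sum_r5r\varphi_r$ and $|\chi|\le1$. The numbers $F_r^*\psi=5r+F_r^*\chi$ are at least $3$ apart. By Gershgorin's theorem, each has exactly one eigenvalue within distance $C\epsilon<1/2$.

Using $\chi=0$, relabel so that $|F_r\psi_0-5r|\le C\epsilon$ for all $r$. For general $\chi$, the eigenvalue $F_x\psi$ is within $3/2$ of $5x$, so the one close to $F_r^*\psi$ must be $F_r\psi$. Subtracting the bounds for $\psi$ and $\psi_0$ gives $|F_r\chi-F_r^*\chi|\le2C\epsilon$, uniformly in $\chi$. This is the bound on the emissions.

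The mean (11) is now within $C\epsilon$ of both $\Gamma_{rs}$ and $\Gamma^*_{rs}$. Normalising the rows gives $|Q-Q^*|\le C\epsilon$. $\square$

## 6. Conclusion and discussion

Efficiency of the histogram procedures rests on two facts: information increases under refinement, and it is bounded below uniformly in the partition. Given these, weak compactness exchanges the limit over partitions with the infimum over nuisance directions, without any comparison of projections.

As in [9, 13], the argument gives no rate for $M_n$. We have not revisited the cut posterior results of [13], apart from the inversion inequality on which they rely.

## S1. Supplement: proof of Proposition 1

Once $J_M$ is known to be invertible, the argument is classical; compare [2, 5, 11]. We include it to account for label swapping and for the boundary of $\Theta_M$. We use the following special case of Lemmas 1 and 2 of Bickel, Ritov and Rydén [2].

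**Theorem S1** ([2]). *Consider a stationary finite state HMM whose transition matrix and emission densities $f_r$, with respect to some dominating measure, are affine in $\theta\in\mathbb R^d$ near $\theta^*$. Suppose that, at $\theta^*$, the transition matrix is positive, the $f_r$ are almost everywhere positive, and the ratios $\nabla_\theta f_r/f_r$ are bounded. Let $J=\lim_n n^{-1}\operatorname{Var}\nabla\ell_n(\theta^*)$ be the Fisher information. Then, under $\theta^*$ and for every $\delta_n\to0$,*
$$Z_n:=n^{-1/2}\nabla\ell_n(\theta^*)\Rightarrow\mathcal N(0,J),\qquad\sup_{|\theta-\theta^*|\le\delta_n}\big|n^{-1}\nabla^2\ell_n(\theta)+J\big|=o_{\mathbb P}(1).$$

The second assertion is stated in [2] for arbitrary random sequences converging almost surely to $\theta^*$. Applying it to a maximiser gives the form above.

Fix a finite $M\ge M_0$ and drop it from the notation. Theorem S1 applies to the bin labels, and $J$ is invertible by Lemma 2.

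**Separation.** Let $D_\delta$ be the compact set of parameters at distance at least $\delta$ from every relabelling of $\theta^*$. Put
$$W_k(\theta,y)=\max_x\mathbb P_\theta(Y^M_{1:k}=y\mid X_0=x).$$
This is continuous in $\theta$ and submultiplicative over consecutive blocks, and $L_n\le W_n$.

Fix $\theta\in D_\delta$. From any starting state, the hidden chain enters a closed irreducible class. The empirical law of consecutive triples of labels therefore converges almost surely to the three-observation law of some stationary HMM with parameter $\theta$. By Theorem 2, applied to the labels, this differs from the limit under $\theta^*$. So the laws of the infinite label sequence under $\theta$ and $\theta^*$ are mutually singular, whatever the two starting states.

The Hellinger affinities of their first $k$ coordinates thus tend to $0$. Summing over the starting states gives $\sum_y(W_k(\theta,y)W_k(\theta^*,y))^{1/2}\to0$. By continuity, there are $k$ and a neighbourhood $V$ of $\theta$ such that
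$$\sum_y\Big(\sup_{\theta'\in V}W_k(\theta',y)\,W_k(\theta^*,y)\Big)^{1/2}\le\frac12.$$
Splitting the sample into blocks of length $k$, we obtain
$$\mathbb E_*\sup_{\theta'\in V}\big(L_n(\theta')/L_n(\theta^*)\big)^{1/2}\le|\mathcal I_M|^k\,2^{-\lfloor n/k\rfloor}.$$
Cover $D_\delta$ by finitely many such neighbourhoods and apply Markov's inequality. With probability tending to one,
$$\sup_{\theta\in D_\delta}L_n(\theta)\le e^{-\sqrt n}L_n(\theta^*).\tag{S1}$$
This holds for every $\delta>0$, hence also for some sequence $\delta=\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$.

**The estimator.** By (S1), with probability tending to one, the relabelled MLE $\hat\theta$ lies in the ball $V_n=\{|\theta-\theta^*|<\delta_n\}$ and solves the score equation. Theorem S1 and Taylor's formula give, for any $z_n\to z$,
$$\sqrt n(\hat\theta-\theta^*)=J^{-1}Z_n+o_{\mathbb P_*}(1),$$
$$\ell_n(\theta^*+z_n/\sqrt n)-\ell_n(\theta^*)=z^TZ_n-\tfrac12z^TJz+o_{\mathbb P_*}(1).$$
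These two quantities are jointly asymptotically normal, with covariance $z$. By Le Cam's third lemma [15, Example 6.7], passing to the parameter $\theta_n=\theta^*+z_n/\sqrt n$ shifts the limit law of the first by this covariance. Hence $\sqrt n(\hat\theta-\theta_n)\Rightarrow\mathcal N(0,J^{-1})$ under $\theta_n$. Every bounded sequence $z_n$ has a convergent subsequence, so (1) follows.

**The posterior.** The relabellings of $\theta^*$ are distinct. For large $n$, the relabelled posterior therefore has density proportional to $\bar\pi L_n$ on $V_n$, where $\bar\pi$ is the sum of the prior density over relabellings. In the variable $z=\sqrt n(\theta-\hat\theta)$, Theorem S1 gives, uniformly on $V_n$,
$$\bar\pi(\theta)\frac{L_n(\theta)}{L_n(\hat\theta)}=\big(\bar\pi(\theta^*)+o(1)\big)\exp\Big(-\tfrac12z^TJz+o_{\mathbb P_*}(1)\,|z|^2\Big).$$
The set $\sqrt n(V_n-\hat\theta)$ contains any fixed ball with probability tending to one. By dominated convergence along almost surely convergent subsequences, the left side, extended by zero, converges in $L^1(dz)$ in probability to $\bar\pi(\theta^*)e^{-z^TJz/2}$.

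On the same scale, (S1) bounds the mass outside $V_n$ by $n^{d/2}e^{-\sqrt n}\to0$, where $d=\dim\Theta_M$. Normalising and taking the $Q$-marginal gives convergence in total variation in probability. This distance is bounded, so (2) follows. $\square$
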